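\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times,paralist}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}
\usepackage{framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.}\ \em}{\par}

\newcommand{\primes}{\text{\bf PRIMES}}
\newcommand{\AC}{{\sf AC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Lower Bounds on Primality Testing\\ for Branching Programs and Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc Primality} problem, we are given the $n$ binary digits of an integer and must decide whether it is prime. The problem is known to be hard for automata and for constant-depth circuits. To our knowledge, no super-linear lower bound was known for formulas of unrestricted depth or for general branching programs. We prove the following unconditional bounds:
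\begin{compactitem}
\item Primality requires formulas of size $\Omega(n^2/\log n)$ over every basis of bounded fan-in, even when symmetric gates of unbounded fan-in are added. It requires branching programs of size $\Omega(n^2/\log^2 n)$. Both bounds have the same order as Nechiporuk's 1966 records for explicit functions.
\item Primality requires DeMorgan formulas of size $\Omega(n^3/\log^7 n)$.
\item For every $\eps>0$, deterministic primality testing in space $n^{1-\eps}$ requires time $\Omega(n\log n/\log\log n)$, even for non-uniform algorithms with random access to the digits.
\end{compactitem}
The first and third results also hold for tests that never accept a non-prime but recognize only an $n^{-O(1)}$ fraction of the primes.

We follow the strategy that Kane and Williams used for Orthogonal Vectors: fix most of the input, and compare the information in the resulting table with what a small device can retain. In place of their explicit encoding of tables, we use a sieve estimate which shows that any large table of primes reveals a constant fraction of the information in the fixed digits.
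\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

This paper concerns one of the oldest computational problems:

\begin{framed}
\noindent{\sc Primality} ($\primes_n$)\\
Given: bits $x_0,\ldots,x_{n-1}$\\
Decide: Is $x=\sum_i x_i2^i$ a prime?
\end{framed}

Primality is decidable in polynomial time~\cite{AKS04}, but much less is known about lower bounds. Hartmanis and Shank~\cite{HS68} showed that pushdown automata cannot recognize the primes. Shallit~\cite{Sha96} proved an exponential lower bound on the number of states of an automaton that reads the digits once, in order. Bernasconi, Damm and Shparlinski studied the related problem of testing square-freeness, for which they proved a constant-depth lower bound and a quadratic DeMorgan formula lower bound~\cite{BDS00}. They asked whether similar or stronger bounds hold for the primes (see~\cite{ASS01}). Allender, Saks and Shparlinski~\cite{ASS01} answered the constant-depth part of the question, showing that primality is not in $\AC^0[p]$ for any prime $p$. Woods~\cite{Woo04} used bounds on subset-sum cubes inside the primes to obtain exponential lower bounds for depth-three circuits of bottom fan-in two.

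The formula-size part of the question appears to have remained open. The proof for square-free numbers rests on their linear average sensitivity, whereas the primes have density $O(1/n)$ and hence average sensitivity $O(1)$. The reductions of~\cite{ASS01} incur a polynomial overhead, which absorbs any known formula lower bound. Could primality have formulas or branching programs of size $O(n)$? Could it be tested in linear time and logarithmic space?

\subsection{Primality is Hard in Restricted Models}

We answer both questions negatively. Most of our bounds apply to a test that is allowed to give up on nearly all primes, provided it is right whenever it accepts. All logarithms are to base two.

\begin{definition}
A function $f:\{0,1\}^n\to\{0,1\}$ is a \emph{$\gamma$-test} if it accepts only primes, and it accepts at least $2^{n-\gamma}$ of them.
\end{definition}

By the prime number theorem, $\primes_n$ is a $(\log n)$-test for large $n$. A test that recognizes an $n^{-100}$ fraction of the primes is still an $O(\log n)$-test. The size of a formula is its number of leaves, and the size of a branching program is its number of nodes.

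\begin{theorem}[Primality for Formulas]\label{formula-lb}
Fix $c\ge2$, and consider formulas in which every gate has fan-in at most $c$ or computes a symmetric function. For $\gamma\le n/30$, every such formula for a $\gamma$-test has size $\Omega(n^2/(\gamma+\log n))$. In particular, $\primes_n$ requires size $\Omega(n^2/\log n)$.
\end{theorem}

\begin{theorem}[Primality for Branching Programs]\label{bp-lb}
For $\gamma\le n/30$, every branching program for a $\gamma$-test has size $\Omega(n^2/((\gamma+\log n)\log n))$, and every nondeterministic one has size $\Omega(n^{3/2}/(\gamma+\log n))$. In particular, $\primes_n$ requires sizes $\Omega(n^2/\log^2n)$ and $\Omega(n^{3/2}/\log n)$, respectively.
\end{theorem}

For formulas over the full binary basis and for deterministic branching programs, these bounds on $\primes_n$ match, up to constant factors, the largest we know of for any explicit function~\cite{Nec66,Juk12}.

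\paragraph{DeMorgan formulas.} For formulas over AND, OR and NOT, the best explicit lower bounds are cubic up to logarithmic factors~\cite{And87,Has98,Tal14,Tal17}. Primality reaches this level too.

\begin{theorem}\label{demorgan-lb}
Every DeMorgan formula for $\primes_n$ has size $\Omega(n^3/(\log^6n\cdot\log\log n))$.
\end{theorem}

\subsection{Primality Needs Super-Linear Time in Small Space}

Size bounds such as Theorem~\ref{bp-lb} say nothing about an algorithm with even $3\log n$ bits of memory, since it has $n^3$ states. For such algorithms we bound the \emph{time}, meaning the largest number of input bits read on any input, counted with repetitions. A deterministic polynomial-time algorithm with random access to its input and $S$ bits of memory gives a branching program of size $2^{S+O(\log n)}$ and no larger time.

\begin{theorem}\label{time-space}
Fix $\eps\in(0,1)$. Every branching program of size at most $2^{n^{1-\eps}}$ that computes an $n^{1-\eps}$-test, and in particular every such program for $\primes_n$, has time $\Omega(\eps^2\, n\log n/\log\log n)$ for all sufficiently large $n$.
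\end{theorem}

The first super-linear time bound for a Boolean function in this model is due to Ajtai~\cite{Ajt05}, for a specially designed quadratic form. Beame, Saks, Sun and Vee~\cite{BSSV03} improved it to $\Omega(n\sqrt{\log n/\log\log n})$. Theorem~\ref{time-space} gives a larger bound, for the primes themselves.

\subsection{Intuition}

Kane and Williams~\cite{KW19} proved nearly quadratic lower bounds for Orthogonal Vectors, later sharpened in~\cite{CLSS26}, by fixing every input vector except one. The fixed vectors spell out an arbitrary table, and the free vector looks up an entry. Following Nechiporuk~\cite{Nec66}, the free vector is chosen to occupy only a small share of the formula, and that share is too small to describe all possible tables. We adapt the two halves of this argument as follows.

\begin{compactenum}
\item Fix all but $O(\log n)$ digits of an integer. What remains is a table recording which of polynomially many numbers are prime. We do not know how to make this table equal to one of our choosing. However, it is enough that no table with many primes occurs too often. If $x+a$ is prime for every $a$ in a set $T$, then $-x$ avoids all residues of $T$ modulo every small prime. When $|T|\ge n^4$, sieve bounds show that these conditions leave at most $2^{4n/5}$ values of $x$. So the table carries $\Omega(n)$ bits of information, \emph{wherever} the free digits are located.
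\item A small device supplies a short description of such a table. For a formula or branching program, the description is the part that reads the free digits. For a DeMorgan formula, it is the formula left after shrinkage. A fast program with little memory accepts many combinations of a few independent local changes to its input, and the list of those changes is the description.
\end{compactenum}

The sieve estimate in the first step uses the combination of Gallagher's larger sieve~\cite{Gal71} with the large sieve that Elsholtz~\cite{Els01} applied to the inverse Goldbach problem. We include a proof of the version we need.

The time bound builds on the embedded rectangles of~\cite{Ajt05,BSSV03}, including the decomposition into decision trees and their random coloring. Rectangles have two sides, which is not enough for us: with only two sides, describing a table of the required size is too expensive. We therefore construct boxes with many sides. We color the trees with very unequal probabilities and trim each side to a prescribed dimension, so that each side can pay for its interactions with all the others.

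\section{Lower Bounds on Size}

We identify a string in $\{0,1\}^n$ with the integer it represents, and we take $n$ to be sufficiently large throughout. Besides the prime number theorem and Mertens' estimates, we use two published results, which are stated in the appendices.

\paragraph{Large patterns are rare among the primes.} The following lemma makes no assumption about the structure of the pattern $T$.

\begin{lemma}\label{rare}
Let $T$ be a set of at least $n^4$ integers in $(-2^n,2^n)$. There are at most $2^{4n/5}$ integers $x\in[0,2^n)$ such that $x+a$ is prime for every $a\in T$.
\end{lemma}

\begin{proof}
Put $y=n^4$. By passing to a subset, assume $|T|=y$. Let $\mathcal P$ be the set of primes in $(y,2y]$, and let $P=|\mathcal P|$. The prime number theorem gives $y/\log y\le P\le y$. For $p\in\mathcal P$, let $\nu_p\le y<p$ be the number of residue classes modulo $p$ that meet $T$.

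We first show that $\nu_p$ is often large. By Cauchy--Schwarz, at least $y^2/\nu_p$ ordered pairs $(a,a')\in T^2$ satisfy $a\equiv a'\pmod p$. If $a\ne a'$, then $|a-a'|<2^{n+1}$, so at most $(n+1)/\log y$ primes of $\mathcal P$ divide $a-a'$. Summing over $p$ and dividing by $y^2$,
\[
\sum_{p\in\mathcal P}\frac1{\nu_p}\le\frac Py+\frac{n+1}{\log y}\le\frac{2n}{\log y}\le\frac{2nP}{y}.
\]
Hence at least $P/2$ primes in $\mathcal P$ have $\nu_p\ge y/(4n)$. Each of them satisfies $\nu_p/(p-\nu_p)\ge1/(8n)$.

Now consider the integers $x$ counted by the lemma. At most $2y^2$ of them have $x+a\le2y$ for some $a\in T$. Each remaining $x$ avoids the $\nu_p$ classes $-a\bmod p$, for every $p\in\mathcal P$. Apply the large sieve (Theorem~\ref{large-sieve}) with $M=2^n$ and $Q=2^{n/2}$. Set $j=\lfloor n/(2\log(2y))\rfloor$, so that every product of $j$ primes from $\mathcal P$ is at most $Q$. Using only products of the primes found above, the sum $H$ in the large sieve satisfies
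\[
H\ge\binom{\lceil P/2\rceil}{j}(8n)^{-j}\ge\left(\frac{P}{16nj}\right)^{j}\ge\left(\frac{n^2}{8}\right)^{j}=2^{(1/4-o(1))n}.
\]
The third inequality uses $P\ge y/\log y$ and $j\le n/(2\log y)$. The total number of $x$ is therefore at most $2y^2+2^{n+1}/H\le2^{4n/5}$.
\end{proof}

Let $I$ be a set of digit positions. We regard an assignment $\sigma$ to the positions outside $I$ as an integer with zeros in $I$. Similarly, an assignment $u$ to $I$ is an integer with zeros outside $I$. The subfunction of $f$ defined by $\sigma$ is $u\mapsto f(\sigma+u)$, and it corresponds to the table
\[
T_\sigma=\{u: f(\sigma+u)=1\}.
\]
Call $\sigma$ \emph{rich} if $|T_\sigma|\ge n^4$. If $f$ accepts only primes, Lemma~\ref{rare} says that
\begin{equation}\label{shared}
\text{at most $2^{4n/5}$ rich assignments define the same subfunction.}
\end{equation}

\begin{corollary}\label{many}
Let $f$ be a $\gamma$-test with $\gamma\le n/30$, and let $b=\lceil\gamma+4\log n+1\rceil$. On every set $I$ of $b$ positions, $f$ has at least $2^{n/10}$ distinct subfunctions.
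\end{corollary}

\begin{proof}
The assignments that are not rich account for at most $2^{n-b}n^4\le2^{n-\gamma-1}$ accepted inputs. Each rich assignment accounts for at most $2^b$, so there are at least $2^{n-\gamma-b-1}$ rich assignments. By~\eqref{shared}, they define at least $2^{n/5-\gamma-b-1}\ge2^{n/10}$ subfunctions.
\end{proof}

\subsection{Lower Bound for Formulas}

This subsection and the next combine Corollary~\ref{many} with Nechiporuk's standard counting arguments (see~\cite{Juk12}).

\begin{reminder}{Theorem~\ref{formula-lb}}
For $\gamma\le n/30$, a formula for a $\gamma$-test whose gates have fan-in at most $c$ or are symmetric has size $\Omega(n^2/(\gamma+\log n))$.
\end{reminder}

\begin{proof}
Take a set $I$ of $b$ positions, with $b$ as in Corollary~\ref{many}, and suppose $\ell$ leaves read positions in $I$. The corollary implies $\ell\ge1$. Call a node \emph{live} if it lies on a path from one of these leaves to the root. A gate with at least two live children is a \emph{junction}. There are fewer than $\ell$ junctions, and in total they have fewer than $2\ell$ live children.

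After the digits outside $I$ are fixed, every node that is not live has a constant value. A junction with $w$ live children computes one of at most $2^{2^c}$ functions of them if its fan-in is at most $c$. Otherwise it computes one of the $2^{w+1}$ symmetric functions of them. The other live gates form fewer than $2\ell$ chains, one above each live leaf or junction, and each chain computes one of the four unary functions. These choices determine the subfunction. So the number of subfunctions is at most
\[
2^{2^c\ell}\cdot2^{3\ell}\cdot4^{2\ell}=2^{(2^c+7)\ell}.
\]
Corollary~\ref{many} now gives $\ell=\Omega(n)$. Summing over $\lfloor n/b\rfloor$ disjoint sets $I$ proves the theorem.
\end{proof}

\subsection{Lower Bound for Branching Programs}

A branching program is a directed acyclic graph with a start node, an accepting sink and a rejecting sink. Every other node reads one input bit and has one outgoing edge for each value of that bit. A nondeterministic program may also have nodes that read nothing and can follow any outgoing edge. It accepts when some path consistent with the input reaches the accepting sink.

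\begin{reminder}{Theorem~\ref{bp-lb}}
For $\gamma\le n/30$, a $\gamma$-test needs branching programs of size $\Omega(n^2/((\gamma+\log n)\log n))$, and nondeterministic branching programs of size $\Omega(n^{3/2}/(\gamma+\log n))$.
\end{reminder}

\begin{proof}
Take $I$ as before, and suppose $\ell$ nodes read positions in $I$. Call these the $I$-nodes, and fix the digits outside $I$. We consider $2\ell+1$ points of departure: the start of the computation, and the $2\ell$ edges leaving $I$-nodes.

In a deterministic program, the subfunction is determined by the first $I$-node or sink reached from each point of departure. So there are at most $(\ell+2)^{2\ell+1}$ subfunctions, and Corollary~\ref{many} gives $\ell=\Omega(n/\log n)$.

In a nondeterministic program, record for each point of departure which $I$-nodes can be reached first, and whether the accepting sink can be reached without meeting an $I$-node. So there are at most $2^{(2\ell+1)(\ell+1)}$ subfunctions, and $\ell=\Omega(\sqrt n)$.

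In both cases, sum over $\lfloor n/b\rfloor$ disjoint sets $I$.
\end{proof}

\subsection{Lower Bound for DeMorgan Formulas}

As in Andreev's method~\cite{And87}, we show that a random restriction shrinks the formula but leaves a hard subfunction. The averaging in Corollary~\ref{many} only guarantees that an $\Omega(1/n)$ fraction of the assignments are rich, which would cost a factor of $n$. We first prove that the primes cannot be so concentrated.

\begin{lemma}\label{rich}
Let $f=\primes_n$, and let $I$ be any set of $b$ positions, where $6\log n\le b\le20\log n$. A uniformly random assignment $\sigma$ outside $I$ is rich with probability $\Omega(1/\log^4n)$.
\end{lemma}

\begin{proof}
We claim that for any two distinct assignments $u,u'$ to $I$,
\begin{equation}\label{pairs}
\Pr_\sigma[\sigma+u\text{ and }\sigma+u'\text{ are both prime}]=O(\log^4n/n^2).
\end{equation}
The complement of $I$ contains a run of $g\ge(n-b)/(b+1)=\Omega(n/\log n)$ consecutive positions, starting at some position $i$. Condition on the digits of $\sigma$ outside this run. Then $\sigma=\sigma_0+2^iw$, with $w$ uniform in $[0,2^g)$.

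Put $z=2^{g/20}$, and let $\mathcal P$ be the set of primes in $(n,z]$ that do not divide $u-u'$. If $w>z$ and both numbers in~\eqref{pairs} are prime, then $w$ avoids two distinct residue classes modulo each $p\in\mathcal P$. Apply Theorem~\ref{large-sieve} with $M=2^g$ and $Q=2^{g/2}$. To estimate $H$, form a random product $q$ by including each $p\in\mathcal P$ independently with probability $2/p$. Then
\[
H=\Pr[q\le Q]\cdot\prod_{p\in\mathcal P}(1-2/p)^{-1}.
\]
By Mertens' estimates, $\E[\ln q]\le2\ln z+O(1)=\frac15\ln Q+O(1)$. So $\Pr[q\le Q]\ge1/2$ by Markov's inequality. At most $n$ primes divide $u-u'$, and those exceeding $n$ have reciprocals summing to at most $1$. Thus $\sum_{p\in\mathcal P}1/p\ge\ln\ln z-\ln\ln n-O(1)$, which gives
\[
H=\Omega\big((\ln z/\ln n)^2\big)=\Omega(n^2/\log^4n).
\]
The conditional probability in~\eqref{pairs} is at most $2/H+(z+1)/2^g$, proving the claim.

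Let $Y=|T_\sigma|$. There are at least $2^n/n$ primes below $2^n$, so $\E[Y]\ge2^b/n\ge n^5$. By~\eqref{pairs},
\[
\E[Y^2]\le\E[Y]+4^b\cdot O(\log^4n/n^2)=O(\log^4n)\cdot\E[Y]^2.
\]
The Paley--Zygmund inequality shows that $Y\ge\E[Y]/2\ge n^4$ with probability $\Omega(1/\log^4n)$.
\end{proof}

\begin{reminder}{Theorem~\ref{demorgan-lb}}
Every DeMorgan formula for $\primes_n$ has size $\Omega(n^3/(\log^6n\cdot\log\log n))$.
\end{reminder}

\begin{proof}
Fix $I$ as in Lemma~\ref{rich}, and put $\ell=n/(20\log\log n)$. At most $(O(b))^{\ell}\le2^{n/10}$ functions of $b$ variables have DeMorgan formulas of size at most $\ell$. By~\eqref{shared}, at most $2^{9n/10}$ rich assignments define one of these functions. This is an exponentially small fraction of all $2^{n-b}$ assignments. By Lemma~\ref{rich}, a random $\sigma$ therefore leaves a subfunction of formula size greater than $\ell$ with probability $\Omega(1/\log^4n)$.

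Now leave each digit free independently with probability $\alpha=10\log n/n$, and fix the others uniformly at random. With probability $1-o(1)$, the number of free digits lies between $6\log n$ and $20\log n$. So the expected formula size of the restricted function is $\Omega(\ell/\log^4n)$. If $L$ is the DeMorgan formula size of $\primes_n$, Theorem~\ref{shrinkage} gives
\[
\alpha^2L+\alpha\sqrt L=\Omega\left(\frac{n}{\log^4n\cdot\log\log n}\right).
\]
The right side tends to infinity, so the term $\alpha^2L$ dominates the left side. Dividing by $\alpha^2$ completes the proof.
\end{proof}

\section{A Time-Space Tradeoff for Primality}

\begin{reminder}{Theorem~\ref{time-space}}
Fix $\eps\in(0,1)$. A branching program of size at most $2^{n^{1-\eps}}$ that computes an $n^{1-\eps}$-test has time $\Omega(\eps^2\,n\log n/\log\log n)$.
\end{reminder}

\medskip
Take $n$ large in terms of $\eps$, and set
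\[
\delta=\frac{\eps}{10},\qquad t=\left\lceil\frac4\delta\right\rceil,\qquad \Lambda=\lceil\log n\rceil^2,\qquad k=\left\lfloor\frac{\delta\log n}{3t\log\Lambda}\right\rfloor,\qquad h=\lceil n^{1-3\delta}\rceil,\qquad s=\lceil n^\delta\rceil.
\]
For $j\in[t]=\{1,\ldots,t\}$, define a probability $\theta_j$ and a dimension $m_j$ by
\[
\theta_j=\Lambda^{-3(t+1-j)},\qquad m_j=\Lambda^j\lceil n^{1-5\delta}\rceil.
\]
Thus $t$ is a constant, $k=\Theta(\eps^2\log n/\log\log n)$, and $\theta_j^k\ge n^{-\delta}$ for every $j$. Suppose, for a contradiction, that a program as in the theorem has time at most $(k-1)n$.

\paragraph{From the program to decision trees.} Record the node reached after $h$ steps, after $2h$ steps, and so on, for $r_0=\lceil(k-1)n/h\rceil$ rounds. A computation that has reached a sink stays there. Fix the sequence of nodes that is most common among accepted inputs, and let $Z$ be the set of inputs producing it.

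For each round, form a decision tree of depth at most $h$ that starts at the previous recorded node, simulates the round, and accepts if it arrives at the next recorded node. Add $\lceil n/h\rceil$ trees of depth at most $h$ that always accept and together read every position exactly once. The total number $r$ of trees is at most $n^{4\delta}$, and the following hold:
\begin{compactitem}
\item $Z$ is exactly the set of inputs accepted by all $r$ trees, and it consists of primes.
\item $|Z|\ge2^{n-n^{1-\eps}-r_0n^{1-\eps}}\ge2^{n-O(n^{1-6\delta})}$.
\item On every input, every position is read by some tree. On inputs in $Z$, the trees make at most $kn$ reads in total.
\end{compactitem}

\paragraph{Coloring the trees.} Suppose each tree has a color in $\{0,1,\ldots,t\}$. For an input $x$ and for $i,j\in[t]$ with $i<j$, define
\begin{align*}
D_j(x)&=\{\text{positions that, on input $x$, are read only by trees of color $j$}\},\\
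W_{i,j}(x)&=\{\text{positions that, on input $x$, are read only by trees of colors $i$ and $j$}\}.
\end{align*}
The sets $D_1(x),\ldots,D_t(x)$ are disjoint. Put $X_{i,j}(x)=W_{i,j}(x)\setminus D_j(x)$. Given also intervals of positions $R_1,\ldots,R_t$, let $U_j(x)=D_j(x)\cap R_j$. Call $x\in Z$ \emph{good} for this coloring and these intervals if
\begin{equation}\label{good}
|U_j(x)|=m_j\ \text{ for all $j$},\qquad\text{and}\qquad|X_{i,j}(x)\cap R_j|\le m_i/\Lambda\ \text{ for all $i<j$}.
\end{equation}

\begin{lemma}\label{coloring}
Every $x\in Z$ is good for some coloring and some intervals.
\end{lemma}

\begin{proof}
Fix $x$ and omit it from the notation. Let $d_v\ge1$ be the number of trees that read position $v$, and put $\mu(\theta)=\sum_v\theta^{d_v}$. The average of the $d_v$ is at most $k$, so convexity gives $\mu(\theta)\ge n\theta^k$ for $0<\theta\le1$. In particular, $\mu(\theta_j)\ge n^{1-\delta}$. We also have
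\begin{equation}\label{holder}
\mu(\theta')\le(\theta'/\theta)^k\mu(\theta)\qquad\text{whenever $0<\theta\le\theta'\le1$.}
\end{equation}
Indeed, write $\theta'=\theta^{1-\lambda}$ with $\lambda\in[0,1]$. H\"older's inequality gives $\mu(\theta')\le\mu(\theta)^{1-\lambda}n^\lambda$, and $(n/\mu(\theta))^\lambda\le\theta^{-k\lambda}=(\theta'/\theta)^k$.

Color the trees independently. Each receives color $j\in[t]$ with probability $\theta_j$, and color $0$ otherwise. Then $\E|D_j|=\mu(\theta_j)$. The events $v\in D_j$ and $v'\in D_j$ are independent unless some tree reads both positions, and $v$ shares a tree with at most $hd_v$ positions. Therefore
\[
\operatorname{Var}|D_j|\le\sum_vhd_v\theta_j^{d_v}\le nh.
\]
By Chebyshev's inequality, with probability $1-O(tn^{-\delta})$ we have $|D_j|\ge\mu(\theta_j)/2$ for all $j$.

For $i<j$ we have $\theta_i/\theta_j=\Lambda^{-3(j-i)}\le1/k$. Hence, by~\eqref{holder},
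\[
\E|X_{i,j}|=\mu(\theta_i+\theta_j)-\mu(\theta_j)\le\big((1+\theta_i/\theta_j)^k-1\big)\mu(\theta_j)\le2k\Lambda^{-3(j-i)}\mu(\theta_j).
\]
By Markov's inequality, with probability at least $3/4$ no $|X_{i,j}|$ exceeds $2t^2$ times this bound. So some coloring satisfies
\[
|D_j|\ge n^{1-\delta}/2\quad\text{for all $j$},\qquad|X_{i,j}|\le8t^2k\Lambda^{-3(j-i)}|D_j|\quad\text{for all $i<j$}.
\]

Fix this coloring and an index $j$. Since $m_j\le|D_j|$, there are at least $|D_j|/(2m_j)$ disjoint intervals that each contain exactly $m_j$ elements of $D_j$. By averaging, one of them, which we take as $R_j$, satisfies
\[
\sum_{i<j}\Lambda^{3(j-i)}|X_{i,j}\cap R_j|\le16t^3km_j.
\]
Since $m_j=\Lambda^{j-i}m_i$ and $16t^3k\le\Lambda$, it follows that $|X_{i,j}\cap R_j|\le16t^3k\Lambda^{-2}m_i\le m_i/\Lambda$ for every $i<j$.
\end{proof}

There are at most $(t+1)^rn^{2t}$ choices of a coloring and intervals. Fix one for which the set $G$ of good inputs is largest. Lemma~\ref{coloring} gives
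\begin{equation}\label{G-size}
|G|\ge2^{n-O(n^{1-6\delta})}=2^{n-o(m_1)}.
\end{equation}

\paragraph{Finding boxes of primes.} Write $\mathbf U(x)=(U_1(x),\ldots,U_t(x))$. For $i\in[t]$ and $x\in G$, let $C_i(x)$ be the set of $x'\in G$ that agree with $x$ outside $U_i(x)$ and have $\mathbf U(x')=\mathbf U(x)$. For each $i$, the sets $C_i(x)$ partition $G$.

\begin{lemma}\label{sides}
At least half of the inputs $x\in G$ have $|C_i(x)|\ge s$ for every $i\in[t]$.
\end{lemma}

\begin{proof}
Fix $i$. Define the \emph{cell} of $x\in\{0,1\}^n$ to be the subcube of all strings that agree with $x$ outside $U_i(x)$. On input $x$, no tree of color other than $i$ reads a position in $U_i(x)$. Each such tree therefore follows the same path on the whole cell. Consequently $U_i$ is constant on the cell, and so is $W_{i,j}$ for each $j>i$. In particular, the cells partition $\{0,1\}^n$. A cell containing a good input has $2^{m_i}$ points, so there are at most $2^{n-m_i}$ such cells.

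We count the values of $\mathbf U(x)$ as $x$ ranges over the good inputs of one cell. For $j<i$, the set $U_j(x)$ has size $m_j\le m_i/\Lambda$. For $j>i$, the set $U_j(x)$ is obtained from the fixed set $W_{i,j}\cap R_j$ by deleting $X_{i,j}(x)\cap R_j$, which has size at most $m_i/\Lambda$ by~\eqref{good}. So the number of values is at most
\[
(n+1)^{tm_i/\Lambda}\le2^{m_i/2}.
\]
Thus there are at most $2^{n-m_i/2}$ distinct sets $C_i(x)$. Those with fewer than $s$ elements cover at most $s2^{n-m_i/2}$ inputs. Summing over $i$ gives at most $ts2^{n-m_1/2}$ inputs, which is less than $|G|/2$ by~\eqref{G-size}.
\end{proof}

\begin{lemma}\label{box}
Let $x\in G$, and choose any $x^i\in C_i(x)$ for each $i\in[t]$. Then $z=x+\sum_i(x^i-x)$ lies in $Z$. Different choices of $(x^1,\ldots,x^t)$ give different integers $z$.
\end{lemma}

\begin{proof}
Write $U_i=U_i(x)$. These sets are disjoint, so the binary expansion of $z$ agrees with $x^i$ on each $U_i$ and with $x$ elsewhere. This proves the last assertion.

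A tree of color $0$ reads no position of $\bigcup_iU_i$ on input $x$, so it follows the same accepting path on $z$. Now consider a tree of color $i\ge1$. Since $\mathbf U(x^i)=\mathbf U(x)$, on input $x^i$ this tree reads no position of $\bigcup_{j\ne i}U_j$. The strings $z$ and $x^i$ differ only in those positions. As $x^i\in Z$, the tree accepts $x^i$, and hence it accepts $z$. So every tree accepts $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{time-space}]
For each $x$ given by Lemma~\ref{sides}, choose $s$ elements $x'$ of $C_i(x)$, and let $A_i(x)$ be the set of the $s$ differences $x'-x$. Form the sumset
\[
T(x)=A_1(x)+\cdots+A_t(x).
\]
By Lemma~\ref{box}, $T(x)$ consists of $s^t\ge n^4$ integers in $(-2^n,2^n)$, and $x+a$ is prime for every $a\in T(x)$.

Every element of $A_i(x)$ is a sum of at most $m_t$ terms of the form $\pm2^v$, with $0\le v<n$. So the number of possible sets $T(x)$ is at most
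\[
(2n+1)^{tsm_t}=2^{n^{1-4\delta+o(1)}}=2^{o(n)}.
\]
By~\eqref{G-size}, a single set $T$ equals $T(x)$ for at least $2^{n-o(n)}$ inputs $x$. This contradicts Lemma~\ref{rare}. The time of the program therefore exceeds $(k-1)n=\Omega(\eps^2\,n\log n/\log\log n)$.
\end{proof}

\section{Conclusion}

A substantial improvement of Theorem~\ref{demorgan-lb}, or of the bounds for $\primes_n$ in Theorems~\ref{formula-lb} and~\ref{bp-lb}, would be a new record for explicit functions. Lemma~\ref{rare} alone cannot give super-polynomial bounds. Its proof only uses the absence of prime factors in $(n^4,2n^4]$, and that property has branching programs of polynomial size.

Two other questions may be more accessible. The first is whether Theorem~\ref{time-space} extends to randomized algorithms with two-sided error. Our proof needs a whole box of accepted inputs to be prime. The second is whether the following problem has comparable lower bounds:

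\begin{framed}
\noindent{\sc Liouville Function}\\
Given: the $n$ binary digits of a positive integer $x$\\
Decide: Is the number of prime factors of $x$, counted with multiplicity, even?
\end{framed}

Here the accepted integers avoid no residue class modulo any prime, so the sieve does not apply, and a different reason is needed for the tables to be incompressible.

\appendix

\section{The Large Sieve}

Lemmas~\ref{rare} and~\ref{rich} use the arithmetic form of the large sieve~\cite{MV73}; see also~\cite[Chapter~7]{IK04}.

\begin{theorem}\label{large-sieve}
Let $A$ be a subset of $M$ consecutive integers, and let $\mathcal P$ be a set of primes. Suppose that for each $p\in\mathcal P$, the set $A$ avoids $\nu_p<p$ residue classes modulo $p$. Then for every $Q\ge1$,
\[
|A|\le\frac{M+Q^2}{H},\qquad\text{where}\qquad H=\sum_q\ \prod_{p\mid q}\frac{\nu_p}{p-\nu_p},
\]
and the sum is over all square-free $q\le Q$ whose prime factors lie in $\mathcal P$.
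\end{theorem}

\section{Shrinkage of DeMorgan Formulas}

Let $L(f)$ be the least number of leaves in a DeMorgan formula for $f$, with constant functions having size zero. The following is Tal's sharp form~\cite{Tal14} of H{\aa}stad's theorem~\cite{Has98}.

\begin{theorem}\label{shrinkage}
Let $f$ be a Boolean function and let $0<\alpha<1$. Let $\rho$ be the random restriction that independently leaves each variable free with probability $\alpha$, and otherwise assigns it a uniformly random bit. Then
\[
\E\big[L(f|_\rho)\big]=O\big(\alpha^2L(f)+\alpha\sqrt{L(f)}\big),
\]
where the implied constant is absolute.
\end{theorem}

\end{document}
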